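\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=(\arabic*),nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\up}[1]{\lceil #1\rceil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Kawamata--Viehweg vanishing fails on $\Mbar_{0,n}$]
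{Failure of Kawamata--Viehweg vanishing on moduli spaces of pointed
rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime. We prove that Kawamata--Viehweg vanishing fails
on $\Mbar_{0,n}$ in characteristic $p$ for every $n\ge2p+3$. The
counterexample is an ample $\QQ$-divisor supported on the boundary, so
the variety and the divisor both lift to $\ZZ$ with normal crossings.
The number of degrees in which vanishing fails grows linearly with
$n$. The proof computes a direct image on $\Mbar_{0,4}$ and maps it to
a line bundle of degree $-2$ on the graph of Frobenius. It follows
that the logarithmic de Rham complex of $\Mbar_{0,n}$ is not
decomposable for $n\ge2p+3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and let $n\ge4$. Write
\[
 X_n:=\Mbar_{0,n}\times_{\ZZ}k
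\]
for the moduli space of stable $n$-pointed curves of genus zero, and
$D_n\subset X_n$ for the locus of singular curves. The scheme
$\Mbar_{0,n}$ is smooth and projective over $\ZZ$ of relative
dimension $n-3$, and its boundary is a relative simple normal crossing
divisor \cite{Knu83}. A \emph{boundary $\QQ$-divisor} will mean any
rational linear combination $A$ of the components of $D_n$. Rounding
its coefficients up gives an integral divisor $\up A$.

Let $A$ be an ample boundary $\QQ$-divisor. In characteristic zero,
the theorem of Kawamata and Viehweg \cite{Kaw82,Vie82} states that
\begin{equation}\label{eq:KV}
 H^i(X_n,K_{X_n}+\up A)=0\qquad(i>0).
\end{equation}
In characteristic $p>0$, the pair $(X_n,D_n)$ lifts to the Witt
vectors. The method of Deligne and Illusie \cite{DI87}, in the form
given by Hara \cite{Har98}, therefore yields
\begin{equation}\label{eq:DI-range}
 H^i(X_n,K_{X_n}+\up A)=0\qquad\bigl(i>\max\{0,n-3-p\}\bigr).
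\end{equation}
Thus \eqref{eq:KV} holds for $n\le p+3$. We consider the question
whether \eqref{eq:KV} holds with no restriction on the dimension. The
answer is negative for every prime.

\begin{theorem}\label{thm:main}
Suppose that $k$ has characteristic $p>0$. Let $s\ge1$ and
$n\ge2ps+3$. There is an ample boundary $\QQ$-divisor $A$ on $X_n$
such that
\begin{equation}\label{eq:main}
 H^i(X_n,K_{X_n}+\up A)\ne0\qquad(1\le i\le s).
\end{equation}
In particular, \eqref{eq:KV} fails for every $n\ge2p+3$. The
coefficients of $A$ can be chosen with denominators prime to $p$.
\end{theorem}

Hence the least $n$ for which \eqref{eq:KV} fails in characteristic
$p$ lies between $p+4$ and $2p+3$.

A complex is \emph{decomposable} if it is isomorphic in the derived
category to the direct sum of its shifted cohomology sheaves. Let $F$
denote the absolute Frobenius morphism. The theorem has the following
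consequence for logarithmic forms.

\begin{corollary}\label{cor:deRham}
Suppose that $k$ has characteristic $p>0$ and that $n\ge2p+3$. Then
$F_*\Omega^\bullet_{X_n}(\log D_n)$ is not decomposable as a complex
of $\OO_{X_n}$-modules.
\end{corollary}

We do not decide \eqref{eq:KV} in the range $p+4\le n\le2p+2$. Our
divisors have nonzero fractional part, and we make no claim about
ample or nef line bundles on $X_n$. The smallest case of the theorem
is the fourfold $\Mbar_{0,7}$ in characteristic two. There the divisor
$K_{X_7}+\up A$ has a nonzero section in characteristic two and none
in characteristic zero. Section~\ref{sec:examples} exhibits this
section and computes the corresponding jump for every prime.

Raynaud found the first smooth counterexamples to Kodaira vanishing in
positive characteristic \cite{Ray78}. Cascini and Tanaka showed that
Kawamata--Viehweg vanishing can fail on smooth rational surfaces
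\cite{CT18}, and Totaro gave Fano varieties that violate Kodaira
vanishing \cite{Tot19}. On a surface, a counterexample with normal
crossing fractional part cannot lift modulo $p^2$ together with that
divisor, by \cite{DI87,Har98}.

The closest earlier result on liftable varieties is due to Petrov
\cite[Theorem~1.1]{Pet23}. Answering a question of Deligne and
Illusie, he constructed a liftable variety of dimension $p+1$ whose
de Rham complex is not decomposable. His variety approximates the
classifying stack of a finite flat group scheme built from a
supersingular elliptic curve, and the obstruction is detected by the
Hodge-to-de Rham spectral sequence. In
Corollary~\ref{cor:deRham} the variety is rational and smooth over
$\ZZ$, and the obstruction is detected by the cohomology of a line
bundle. For recent work on Akizuki--Nakano vanishing in positive
characteristic, see \cite{IY26}.

The space $X_n$ is a wonderful compactification of the complement of
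the braid arrangement. For wonderful varieties, Eur, Fink and Larson
proved vanishing theorems in all characteristics for nef line bundles
restricted from the permutohedral variety \cite{EFL25}. Cheng studied
a numerical form of Kawamata--Viehweg vanishing for matroids of rank
three \cite{Che26}. Theorem~\ref{thm:main} shows that vanishing for
rounded ample divisors depends on the characteristic even for the
braid arrangement, whose matroid is the same over every field.
Sections of line bundles on $\Mbar_{0,n}$ over general coefficient
rings were studied by Doran, Giansiracusa and Jensen \cite{DGJ17}.

To prove the theorem, we begin with the $2p+3$ marked points
$0,1,\infty,t,x_1,\ldots,x_{2p-1}$. We choose $A$ so that the local
sections of the direct image of $K+\up A$ on the $t$-line are
polynomials of degree at most one in each $x_i$. They satisfy
weighted conditions over $t=0,1,\infty$, in which $t$ has weight $p$
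and each $x_i$ has weight one.

In characteristic $p$, the substitution $x_i=x$ and $t=x^p$ respects
these weights at all three points, because $x^p-1=(x-1)^p$. It maps
the direct image to a line bundle of degree $-2$, and this produces a
class in $H^1$. The use of a purely inseparable multisection to
violate vanishing goes back to \cite{Ray78}. Products and a birational
comparison then give the higher degrees and the larger values of $n$.

\section{Preliminaries and the Deligne--Illusie bound}
\label{sec:preliminaries}

\subsection{The Deligne--Illusie bound}

In this subsection $k$ has characteristic $p>0$. Let $X$ be a smooth
projective variety of dimension $d$ over $k$, and let $D$ be a reduced
simple normal crossing divisor on $X$. We use three known facts.
\begin{enumerate}
\item The Cartier isomorphism identifies the $i$th cohomology sheaf of
$F_*\Omega_X^\bullet(\log D)$ with $\Omega_X^i(\log D)$.
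\item If $(X,D)$ lifts to $W_2(k)$, then
$\tau_{<p}F_*\Omega_X^\bullet(\log D)$ is decomposable
\cite[Section~4.2]{DI87}.
\item If $R$ is an integral divisor supported on $D$ with coefficients
in $[0,p-1]$, then the inclusion of $\Omega_X^\bullet(\log D)$ in
$\Omega_X^\bullet(\log D)(R)$ is a quasi-isomorphism
\cite[Lemma~3.3]{Har98}.
\end{enumerate}
The next lemma is the argument of \cite{DI87,Har98}, stated with
decomposability as its hypothesis.

\begin{lemma}\label{lem:DI}
Let $c\le d$, and suppose that
$\tau_{<c}F_*\Omega_X^\bullet(\log D)$ is decomposable. For every
ample $\QQ$-divisor $A$ supported on $D$, we have
\[
 H^i(X,K_X+\up A)=0\qquad(i>d-c).
\]
\end{lemma}

\begin{proof}
By Serre duality, it suffices to prove
\begin{equation}\label{eq:AN}
 H^j\bigl(X,\Omega_X^i(\log D)(-\up A)\bigr)=0\qquad(i+j<c).
\end{equation}
Choose $N\ge1$ with $NA$ integral. If $p^e=qN+r$ with $0\le r<N$,
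then $\up{p^eA}=qNA+\up{rA}$. Serre duality and Serre vanishing
therefore give \eqref{eq:AN} for $p^eA$ when $e$ is large. It remains
to pass from $pA$ to $A$.

The coefficients of $p\up A-\up{pA}$ lie in $[0,p-1]$. For $l<c$, the
hypothesis, the projection formula and facts (1) and (3) give
\begin{align*}
 \bigoplus_{i+j=l}H^j\bigl(X,\Omega_X^i(\log D)(-\up A)\bigr)
 &\cong\mathbb H^l\bigl(X,\Omega_X^\bullet(\log D)(-p\up A)\bigr)\\
 &\cong\mathbb H^l\bigl(X,\Omega_X^\bullet(\log D)(-\up{pA})\bigr).
\end{align*}
If \eqref{eq:AN} holds for $pA$, the last group is zero by the
spectral sequence of the filtration by form degree.
\end{proof}

Taking $c=\min\{p,n-3\}$ and using fact (2), we obtain
\eqref{eq:DI-range}.

\subsection{A birational comparison}

For the rest of this section, the characteristic of $k$ is arbitrary.

\begin{lemma}\label{lem:birational}
Let $f\colon X\to Z$ be a birational morphism of smooth projective
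varieties. Let $A$ be an ample $\QQ$-divisor on $Z$ with simple normal
crossing support. There is an effective $f$-exceptional $\QQ$-divisor
$E$ such that $A':=f^*A-E$ is ample and $H^i(Z,K_Z+\up A)$ is a direct
summand of $H^i(X,K_X+\up{A'})$ for every $i$.
\end{lemma}

\begin{proof}
Take an effective ample divisor $H$ on $X$ with no exceptional
component, and put $E:=\varepsilon(f^*f_*H-H)$ for a rational number
$\varepsilon>0$. This divisor is effective and exceptional. For small
$\varepsilon$, the divisor
\[
 A'=f^*(A-\varepsilon f_*H)+\varepsilon H
\]
is ample and satisfies $\up{A'}=\up{f^*A}$.

Put $L:=\up A$ and $\Delta:=L-A$. The support of $\Delta$ has simple
normal crossings and its coefficients lie in $[0,1)$. Hence all
coefficients of $K_{X/Z}-f^*\Delta$ exceed $-1$
\cite[Corollary~2.11]{Kol13}. Therefore
\[
 K_X+\up{f^*A}-f^*(K_Z+L)=\up{K_{X/Z}-f^*\Delta}\ge0.
\]
We also have $\up{f^*A}\le f^*L$. These two inequalities and the trace
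map $Rf_*\omega_X\to\omega_Z$ give morphisms
\[
 \omega_Z(L)\longrightarrow Rf_*\bigl(\omega_X(\up{A'})\bigr)
 \longrightarrow(Rf_*\omega_X)(L)\longrightarrow\omega_Z(L).
\]
Their composite is an endomorphism of a line bundle. It is the
identity on the open set over which $f$ is an isomorphism, and hence
everywhere. The lemma follows on taking cohomology.
\end{proof}

\subsection{Orders along the boundary}

\begin{notation}\label{not:coordinates}
Label the marked points by $\{0,1,\infty\}\cup Y$, where $\#Y=n-3$.
Place the first three at $0$, $1$ and $\infty$, and regard the
elements of $Y$ as the coordinates of the others. Then
$X_n\setminus D_n$ is the open subset of $\Aff^Y$ on which the
coordinates are distinct and differ from $0$ and $1$. After ordering
$Y$, put
\[
 \omega:=\bigwedge_{y\in Y}dy.
\]
The components of $D_n$ are indexed by the proper subsets
$I\subset\{0,1\}\cup Y$ with $\#I\ge2$. A general point of the
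component $D_I$ is a curve with two components, one of which carries
exactly the markings in $I$. Write $\ord_I$ for the order along $D_I$.
\end{notation}

\begin{lemma}\label{lem:orders}
Let $G\in k[Y]$ be nonzero.
\begin{enumerate}
\item Suppose that $\{0,1\}\not\subset I$, and let $Z_I\subset\Aff^Y$
be the affine subspace on which the points of $I$ coincide. Then
\[
 \ord_IG=\mult_{Z_I}G\quad\text{and}\quad\ord_I\omega+1=\#I-1.
\]
\item Suppose that $\{0,1\}\subset I$, and put $J:=Y\setminus I$. If
$\deg_J$ denotes the total degree in the variables of $J$, then
\[
 \ord_IG=-\deg_JG\quad\text{and}\quad\ord_I\omega+1=-\#J.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual coordinates at a general point of $D_I$, consisting
of a parameter $z$ that smooths the node and the moduli of the two
components.

(1) Choose distinct $a,b\in I$, taking for $a$ the element of
$I\cap\{0,1\}$ if there is one. The coordinates are $z=b-a$, the
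ratios $(y-a)/z$ for $y\in I\setminus\{a,b\}$, and the variables
outside $I\setminus\{a\}$. This is a chart of the blow-up of $Z_I$,
which has codimension $\#I-1$.

(2) Choose $b\in J$. The coordinates are $z=1/b$, the ratios $y/b$ for
$y\in J\setminus\{b\}$, and the variables in $I$. In these coordinates
$G$ has a pole of order $\deg_JG$ along $z=0$, and $\omega$ has a pole
of order $\#J+1$.
\end{proof}

\section{The graph of Frobenius}
\label{sec:frobenius}

Fix a prime $p$ and put
\[
 m:=2p-1,\quad Y:=\{t,x_1,\ldots,x_m\}\quad\text{and}\quad
 X:=X_{2p+3}.
\]
Forgetting $x_1,\ldots,x_m$ gives a morphism
$\pi\colon X\to X_4=\PP^1$, which extends the function $t$. The
characteristic of $k$ remains arbitrary until
Section~\ref{sec:restriction}.

\subsection{An ample divisor and its direct image}
\label{sec:divisor}

Put
\[
 \alpha:=1-\frac1{2p},\quad\beta:=\frac3{2p}\quad\text{and}\quad
 \gamma:=\frac1{8p}.
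\]
All three numbers lie in $(0,1)$. Define the boundary $\QQ$-divisor
\[
 B:=-\gamma\dv\bigl(t(t-1)\bigr)
 -\sum_{i=1}^m\Bigl(\alpha\dv\bigl(x_i(x_i-1)\bigr)
 +\beta\dv(x_i-t)\Bigr).
\]
It is $\QQ$-linearly trivial. Let $b_I$ be its coefficient along
$D_I$, and put $a_I:=b_I+\ord_I\omega+1$. For a nonzero rational
function $G$, we have
\begin{equation}\label{eq:section-condition}
 \ord_I(G\omega)+\up{b_I}\ge0
 \quad\Longleftrightarrow\quad\ord_IG+a_I>0.
\end{equation}

We sort the sets $I$ into six types according to $I\cap\{0,1,t\}$. In
the following table, $S$ is a subset of $\{x_1,\ldots,x_m\}$ with
$\sigma$ elements, and complements are taken in $\{0,1\}\cup Y$. The
entries follow from Lemma~\ref{lem:orders}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\text{type}&I&\sigma&b_I&a_I\\ \hline
1&S&\ge2&0&\sigma-1\\
2&\{0\}\cup S,\ \{1\}\cup S&\ge1&-\sigma\alpha&\frac{\sigma}{2p}\\
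3&\{t\}\cup S&\ge1&-\sigma\beta&\sigma-\frac{3\sigma}{2p}\\
4&S^c&\ge1&\sigma(2\alpha+\beta)&\sigma+\frac{\sigma}{2p}\\
5&\{0,t\}\cup S,\ \{1,t\}\cup S&\ge0&-\gamma-\sigma(\alpha+\beta)
 &1-\frac\sigma p-\frac1{8p}\\
6&(\{t\}\cup S)^c&\ge0&2\gamma+2\sigma\alpha+m\beta
 &\sigma-\frac\sigma p+2-\frac5{4p}
\end{array}
\]
The components of types 1--4 dominate $\PP^1$. Those of type 5 lie
over $0$ and $1$, respectively, and those of type 6 lie over $\infty$.

Call $I$ \emph{essential} if it has type 1 with $\sigma=2$, or type 2,
3 or 4 with $\sigma=1$, or type 5 or 6.

\begin{lemma}\label{lem:ample}
There is an ample boundary $\QQ$-divisor $A$ on $X$, with coefficients
independent of $k$, such that $\up A\ge\up B$ and the two sides agree
along $D_I$ for every essential $I$.
\end{lemma}

\begin{proof}
Over $\ZZ$, the complement of the boundary is open in an affine space
and has trivial Picard group. Hence there is a relatively ample
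integral divisor $H$ supported on the boundary. Among the sets of
type 1 with $\sigma=2$, the function $x_i-x_j$ has order one for
$\{x_i,x_j\}$ and order zero for all others. Subtracting multiples of
the divisors of these functions, we may assume that $H$ has
coefficient zero for all such sets.

Put $A:=B+\eta H$, where $\eta>0$ is a small rational number. This
divisor is ample, and $\up A\ge\up B$. For an essential set of type 1,
the coefficients of $A$ and $B$ are both zero. For every other
essential set, the table shows that $a_I\notin\ZZ$. Then
$b_I\notin\ZZ$, so a small perturbation does not change $\up{b_I}$.
\end{proof}

Fix such a divisor $A$ and put
\[
 \EE:=\pi_*\OO_X(K_X+\up A).
\]
We identify a rational top form $G\omega$ with the function $G$. For
$T\subset\{x_1,\ldots,x_m\}$, write
\[
 x^T:=\prod_{x_i\in T}x_i\quad\text{and}\quad
 (x-1)^T:=\prod_{x_i\in T}(x_i-1).
\]
A \emph{multilinear} polynomial is a linear combination of the
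monomials $x^T$. For $g\in k(t)$, put $\deg g:=-\ord_\infty g$, with
$\deg0=-\infty$.

\begin{proposition}\label{prop:direct-image}
Let $U\subset\PP^1$ be a nonempty open set. Then $\EE(U)$ consists of
the multilinear polynomials
\[
 G=\sum_Tg_T(t)\,x^T=\sum_Th_T(t)\,(x-1)^T
\]
whose coefficients are regular on $U\cap\Aff^1$ and satisfy the
following conditions.
\begin{enumerate}
\item If $0\in U$, then $g_T(0)=0$ whenever $\#T<p$.
\item If $1\in U$, then $h_T(1)=0$ whenever $\#T<p$.
\item If $\infty\in U$, then $p\deg g_T+\#T\le2p-2$ for every $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We check the order of $G\omega$ along each prime divisor that meets
$\pi^{-1}(U)$. By Lemma~\ref{lem:ample}, the inequality in
\eqref{eq:section-condition} is sufficient along every $D_I$, and it
is necessary when $I$ is essential.

The prime divisors of $\Aff^Y$ correspond to the prime divisors of $X$
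outside the boundary, together with the $D_I$ for which $\#I=2$ and
$I\ne\{0,1\}$. These sets $I$ are essential and have $b_I\in(-1,0]$.
Along all these divisors, $\omega$ has order zero and $\up A$ has
coefficient zero. Their conditions therefore say that $G$ is a
polynomial in $x_1,\ldots,x_m$ with coefficients regular on
$U\cap\Aff^1$.

The sets of type 4 with $\sigma=1$ impose
\[
 \deg_{x_i}G<1+\frac1{2p}\qquad(1\le i\le m).
\]
Thus $G$ must be multilinear. A multilinear $G$ satisfies
\eqref{eq:section-condition} for all sets of types 1--4. Indeed, for
types 1--3 we have $\ord_IG\ge0$ and $a_I>0$, and for type 4 we have
$\ord_IG\ge-\sigma$ and $a_I>\sigma$.

Suppose that $0\in U$. For $I=\{0,t\}\cup S$, Lemma~\ref{lem:orders}
gives
\[
 \ord_IG=\min_T\bigl(\ord_0g_T+\#(S\cap T)\bigr).
\]
The conditions over $0$ are therefore
\[
 \ord_0g_T+\#(S\cap T)+1-\frac{\#S}p-\frac1{8p}>0
 \qquad\text{for all $S$ and $T$}.
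\]
For fixed $T$, the left side is smallest when
$S=\{x_1,\ldots,x_m\}\setminus T$. Since $m=2p-1$, the resulting
inequality is
\[
 p\ord_0g_T+\#T>p-\frac78.
\]
This is condition (1). The same calculation with $t-1$ and $x_i-1$ in
place of $t$ and $x_i$ gives condition (2).

Suppose that $\infty\in U$. For $I=(\{t\}\cup S)^c$,
Lemma~\ref{lem:orders} gives
\[
 \ord_IG=-\max_T\bigl(\deg g_T+\#(S\cap T)\bigr).
\]
The conditions over $\infty$ are therefore
\[
 \deg g_T+\#(S\cap T)-\Bigl(1-\frac1p\Bigr)\#S<2-\frac5{4p}
 \qquad\text{for all $S$ and $T$}.
\]
For fixed $T$, the left side is largest when $S=T$. The resulting
inequality is
\[
 p\deg g_T+\#T<2p-\frac54,
\]
which is condition (3).
\end{proof}

\begin{lemma}\label{lem:euler}
In every characteristic,
\[
 \chi(\PP^1,\EE)=4^{p-1}-\binom{2p-1}{p}-1\ge0.
\]
\end{lemma}

\begin{proof}
Exactly $4^{p-1}$ of the $2^m$ sets $T$ have $\#T<p$. The number of
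sets with $\#T\le p-2$ is therefore
\[
 N:=4^{p-1}-\binom{2p-1}{p},
\]
and $N\ge1$ because the empty set is one of them.

Let $\EE'\supset\EE$ be the sheaf obtained by omitting conditions (1)
and (2) in Proposition~\ref{prop:direct-image}. It is a direct sum of
line bundles indexed by $T$. Their degree is $1$ for $\#T\le p-2$,
zero for $p-1\le\#T\le2p-2$, and $-1$ for $\#T=2p-1$. Hence
$\chi(\EE')=2^m+N-1$. Each of the two omitted conditions has colength
$4^{p-1}=2^{m-1}$. Thus $\chi(\EE)=N-1$.
\end{proof}

\subsection{A nonzero cohomology class}
\label{sec:restriction}

\begin{proposition}\label{prop:H1}
If $k$ has characteristic $p$, then
\[
 H^0(X,K_X+\up A)\ne0\quad\text{and}\quad H^1(X,K_X+\up A)\ne0.
\]
\end{proposition}

\begin{proof}
Let $C$ be a projective line with coordinate $x$, and let
$\varphi\colon C\to\PP^1$ be the finite morphism given by $t=x^p$. The
line bundle
\[
 \mathcal L:=\OO_C\bigl((2p-2)[\infty]-p[0]-p[1]\bigr)
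\]
has degree $-2$. For a multilinear polynomial $G$ over $k(t)$, put
\[
 \rho(G):=G(x^p;x,\ldots,x)
 =\sum_Tg_T(x^p)\,x^{\#T}=\sum_Th_T(x^p)\,(x-1)^{\#T}.
\]
This defines a $k(t)$-linear map to $k(x)$.

Let $G\in\EE(U)$. By Proposition~\ref{prop:direct-image}, the function
$\rho(G)$ is regular on $\varphi^{-1}(U\cap\Aff^1)$. If $0\in U$,
condition (1) shows that every term of the first sum vanishes to order
at least $p$ at $x=0$. If $1\in U$, condition (2) and the identity
\[
 x^p-1=(x-1)^p
\]
show that every term of the second sum vanishes to order at least $p$
at $x=1$. If $\infty\in U$, condition (3) bounds the pole of $\rho(G)$
at infinity by $2p-2$. We thus obtain a morphism of coherent sheaves
\[
 \rho\colon\EE\longrightarrow\varphi_*\mathcal L.
\]

The generic stalk of $\EE$ contains every monomial $x^T$. Its image
therefore contains $1,x,\ldots,x^{p-1}$, which form a basis of $k(x)$
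over $k(t)$. Hence the cokernel of $\rho$ has finite support. The
functor $H^1$ is right exact on coherent sheaves on a curve, and it
vanishes on sheaves of finite support. It follows that
\[
 H^1(\PP^1,\EE)\longrightarrow
 H^1(\PP^1,\varphi_*\mathcal L)=H^1(C,\mathcal L)\cong k
\]
is surjective.

The Leray spectral sequence for $\pi$ embeds $H^1(\PP^1,\EE)$ in
$H^1(X,K_X+\up A)$, so the latter group is nonzero. Finally,
Lemma~\ref{lem:euler} gives
\[
 h^0(X,K_X+\up A)=\chi(\PP^1,\EE)+h^1(\PP^1,\EE)\ge1.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:deRham}}
\label{sec:proofs}

Proposition~\ref{prop:H1} gives \eqref{eq:main} for $s=1$ and
$n=2p+3$. For the remaining cases we apply
Lemma~\ref{lem:birational} to a product of forgetful morphisms.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r:=n-3-2ps\ge0$. Partition the set $Y$ of
Notation~\ref{not:coordinates} into $s$ blocks of size $2p$ and $r$
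blocks of size one. For each block, forget all markings except $0$,
$1$, $\infty$ and those in the block. The product of these maps is a
morphism
\[
 f\colon X_n\longrightarrow Z:=(X_{2p+3})^s\times(\PP^1)^r.
\]
It is the identity in the coordinates $Y$. Hence it is birational and
restricts to an open immersion on $X_n\setminus D_n$.

On each factor $X_{2p+3}$ take the divisor of Lemma~\ref{lem:ample},
and on each factor $\PP^1$ take $2[\infty]$. Let $A_Z$ be the sum of
their pullbacks to $Z$. It is ample and has simple normal crossing
support. Since $H^0(\PP^1,K_{\PP^1}+2[\infty])\cong k$, the K\"unneth
formula and Proposition~\ref{prop:H1} give
\[
 H^i(Z,K_Z+\up{A_Z})\ne0\qquad(0\le i\le s).
\]
By Lemma~\ref{lem:birational}, an ample divisor of the form
$A=f^*A_Z-E$, with $E$ exceptional, satisfies \eqref{eq:main}. Both
$f^*A_Z$ and $E$ are supported on $D_n$.

A sufficiently small decrease of the coefficients of $A$ changes
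neither its ampleness nor $\up A$. The rational numbers with
denominator prime to $p$ are dense in $\mathbb R$, so the last
assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:deRham}]
If $F_*\Omega^\bullet_{X_n}(\log D_n)$ were decomposable, all its
truncations would be decomposable. Lemma~\ref{lem:DI} with $c=n-3$
would then give \eqref{eq:KV} for every ample boundary $\QQ$-divisor.
This contradicts Theorem~\ref{thm:main} with $s=1$.
\end{proof}

\begin{remark}
Fix $p$ and $n\ge2p+3$. Let $i_p(n)$ be the largest degree in which
\eqref{eq:KV} fails for some ample boundary $\QQ$-divisor.
Theorem~\ref{thm:main} and \eqref{eq:DI-range} give
\[
 \left\lfloor\frac{n-3}{2p}\right\rfloor\le i_p(n)\le n-3-p.
\]
In particular, no bound depending only on $p$ forces the cohomology
above that bound to vanish for all $n$.
\end{remark}

\section{Examples of sections that do not lift}
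\label{sec:examples}

We return to the variety $X=X_{2p+3}$ and the divisor $A$ of
Lemma~\ref{lem:ample}. Their global sections can be computed directly.
The calculation also gives a second proof of
Proposition~\ref{prop:H1}.

By Proposition~\ref{prop:direct-image}, a global section of
$K_X+\up A$ has the form $G=G_0+tG_1$. Here $G_0$ and $G_1$ are
multilinear over $k$, the terms of $G_0$ have degrees between $p$ and
$2p-2$, and $\deg G_1\le p-2$. The remaining condition is that
$h:=G_0+G_1$ vanish to order at least $p$ at $(1,\ldots,1)$. The
polynomial $h$ determines $G_0$ and $G_1$, and it has no terms of
degree $p-1$ or $2p-1$. Thus the global sections correspond to the
polynomials
\[
 h=\sum_{p\le\#T\le2p-2}c_T\,(x-1)^T
\]
whose coefficients satisfy
\begin{equation}\label{eq:system}
 \sum_{T\supset R}(-1)^{\#T}c_T=0\qquad(\#R=p-1).
\end{equation}

\begin{example}\label{ex:seven}
Let $p=2$, so that $X=X_7$ and $m=3$. The system \eqref{eq:system} is
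\[
 c_{12}+c_{13}=c_{12}+c_{23}=c_{13}+c_{23}=0.
\]
Its determinant is $\pm2$. Hence $K_X+\up A$ has no nonzero section
unless $k$ has characteristic two. In characteristic two, its sections
are the scalar multiples of
\[
 (x_1x_2+x_1x_3+x_2x_3+t)\,dt\wedge dx_1\wedge dx_2\wedge dx_3.
\]
\end{example}

For every prime, the dimension jumps by exactly one.

\begin{proposition}\label{prop:jump}
We have
\[
 h^0(X,K_X+\up A)=
 \begin{cases}
 4^{p-1}-\binom{2p-1}{p}-1&\text{if $k$ has characteristic zero},\\[2pt]
 4^{p-1}-\binom{2p-1}{p}&\text{if $k$ has characteristic $p$}.
 \end{cases}
\]
Consequently $H^1(\PP^1,\EE)$ is zero in the first case and
one-dimensional in the second.
\end{proposition}

\begin{proof}
The system \eqref{eq:system} has $4^{p-1}-1$ unknowns and
$\binom{2p-1}{p}$ equations. Up to sign, its columns with $\#T=p$ form
the square inclusion matrix of the $(p-1)$-subsets in the $p$-subsets
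of a set of size $2p-1$. By Wilson's theorem \cite{Wil90}, this matrix
is equivalent over $\ZZ$ to the diagonal matrix in which $p-i$ occurs
\[
 \binom{2p-1}{i}-\binom{2p-1}{i-1}
\]
times, for $0\le i\le p-1$.

The equations are therefore independent in characteristic zero. In
characteristic $p$, exactly one diagonal entry vanishes, so the space
of relations among the equations has dimension at most one. Their sum
is a relation, since the coefficient of $c_T$ in it is
\[
 \pm\binom{\#T}{p-1}\equiv0\pmod p\qquad(p\le\#T\le2p-2).
\]
This proves the formula for $h^0$. Comparison with
Lemma~\ref{lem:euler} gives the assertion about $H^1(\PP^1,\EE)$.
\end{proof}

\end{document}
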